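\documentclass{amsart}
\title{Averaging over all paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pow}{Pow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{abstract}
We construct an explicit integral that is defined for every functional of paths of finite energy, is translation-invariant up to infinitesimals, and satisfies Fubini's theorem exactly at every intermediate time. Weighting it by the classical action gives Wiener measure in imaginary time and the Fresnel integral in real time. It is a filter integral in the sense of Bottazzi and Eskew, so its real values lie in a partially ordered ring. We show that neither real numbers nor ultrafilters can be used instead. No translation-invariant means on path space satisfy Fubini's theorem at every time, even on bounded Lipschitz functionals. On all bounded functionals, no means that vanish on points do so. The construction also gives iterated integrals with a Fubini theorem along any linear order. For finitely additive probabilities on countable sets, we determine exactly when a real-valued iterated integral of this kind exists.
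\end{abstract}

\maketitle

Feynman's formulation of quantum mechanics \cite{feynman} calls for an average over all paths. Formal calculations with this average rely on three rules. Any functional can be averaged. The average does not change when all paths are displaced by a fixed one. Finally, given any intermediate time, one may average first over the earlier part of the path and then over the later part. Rigorous theories usually give up the first rule and work with a special class of integrands.

With this problem as their motivation, Bottazzi and Eskew \cite{BE} introduced an integral that applies to all functions on a set. It is built from a filter over the finite subsets and takes values in a reduced power. They proved a Fubini theorem for two factors and defined iterated integrals along an arbitrary linear order. For functions of infinitely many coordinates, their definition depends on an auxiliary filter and comes with no Fubini theorem. They did not construct a path integral.

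We show here that filter integrals can satisfy all three rules. For each time interval $I$, we define a fine filter $\D_I$ over the finite sets of paths of finite energy on $I$, such that
\begin{equation}\label{intro}
\int f \, d\D_{[a,c)} = \iint f \, d\D_{[a,b)} \, d\D_{[b,c)}
\end{equation}
for all $a<b<c$ and \emph{all} functionals $f$. The definition uses only the Hilbert space structure of the paths and their splitting in time. On bounded functionals, with or without a Gaussian weight, the integral is translation-invariant up to a relatively infinitesimal error. It gives the Wiener integral of every bounded continuous functional, and it gives Feynman's formula for the potentials of Albeverio and H\o egh-Krohn (Theorem \ref{flat} and Corollary \ref{schrodinger}).

It is natural to ask whether the partially ordered values can be avoided, by passing to ultrafilters or to finitely additive real measures. Our second main result is that they cannot. There are no translation-invariant means satisfying \eqref{intro} on the bounded Lipschitz functionals of continuous paths (Theorem \ref{lipschitz}). On all bounded functionals, \eqref{intro} is already incompatible with giving single paths measure zero (Theorem \ref{total}). In particular, it fails for every finitely additive extension of the Wiener measures to all sets, and for every choice of fine ultrafilters. In \cite{BE}, non-maximal filters serve to keep the theory definable. For path integrals, they turn out to be necessary.

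The same obstruction settles the existence problem for infinite products of finitely additive probabilities on countable sets. Dubins and Savage \cite{DS} defined such products along a sequence on the finitary functions. Dubins \cite{dubins} and Purves and Sudderth \cite{PS} extended them, reaching all Borel sets. We give a necessary and sufficient condition for a product along an arbitrary linear order to exist on all sets and satisfy Fubini's theorem (Theorem \ref{classification}). The condition fails for every sequence of measures that vanish on points.

Let us indicate how this relates to earlier work. The real-time integral is not given by a complex measure \cite{cameron}. It can be defined on special classes of functionals by a limiting procedure or by Fourier transforms \cite{ito,AHKM,ET}, and Fubini formulas hold on such classes \cite{AHKM,CD}. There are also translation-invariant substitutes for Lebesgue measure, defined on test functions \cite{MS} or on a ring of sets \cite{sakbaev}. Our Gaussian computations are classical, and we do not enlarge the class of potentials for which Feynman's formula is known. What is new is a single positive integral of all functionals that gives these values and satisfies \eqref{intro}. The hyperfinite sums of nonstandard analysis \cite{anderson,AFHL} obey an internal Fubini theorem, in which the outer variable takes nonstandard values. In \eqref{intro}, by contrast, the inner integral is computed for each actual later path, and the resulting function is then integrated.

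Our impossibility proofs use a self-referential recursion in the spirit of Yablo's paradox \cite{yablo}. The closest argument we know is Moore's proof that free binary systems carry no idempotent means \cite{moore}. In our setting the means at different stages are unrelated, and the recursion has no initial stage. We handle this with an affine recursion whose average, in the simplest case, is the fixed-point-free map on $\ell^1$ considered by Lim \cite{lim}.

The constructions of filters do not use the Axiom of Choice (AC), although the facts we quote from analysis use dependent choices. Theorem \ref{lipschitz} is proved without AC. We assume AC in \S\ref{totalsec} and \S\ref{productsec}.

The paper is organized as follows. In \S\ref{prelim}, we fix notation. In \S\ref{systems}, we show how to turn any system of filters into one that satisfies Fubini's theorem, and we apply this to transfinite products. In \S\ref{pathsec}, we construct the path integral. In \S\ref{nogo}, we prove the impossibility theorems, and in \S\ref{productsec}, we treat products of finitely additive probabilities.

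\section{Filters and factored spaces}
\label{prelim}

\subsection{The filter integral}

We recall what we need from \cite[\S1, \S5]{BE}. All filters are proper, and $[X]^{<\omega}$ denotes the set of nonempty finite subsets of $X$. A filter $F$ over $[X]^{<\omega}$ is \emph{fine} if it contains $\{z : x \in z\}$ for each $x \in X$. We say that a property holds for \emph{$F$-most} $z$ if it holds on a set in $F$. If $V$ is a vector space over $\Q$, then $\pow(V,F)$ consists of the functions from $[X]^{<\omega}$ to $V$, two of them being identified when they agree at $F$-most $z$. The integral of $f : X \to V$ is
$$\int f \, dF = \Big[ z \mapsto |z|^{-1} \sum_{x \in z} f(x) \Big]_F \in \pow(V,F).$$

The ring $\pow(\R,F)$ is partially ordered. If $F$ is fine, the characteristic function of any nonempty set has a positive integral. An element $[\varphi]_F$ of $\pow(\C,F)$ has \emph{standard part} $c \in \C$ if $\varphi$ converges to $c$ along $F$, and we then write $\st [\varphi]_F = c$. For $b>0$, the notation $a \ll b$ means $\st(a/b) = 0$.

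Given filters $F$ over $[X]^{<\omega}$ and $G$ over $[Y]^{<\omega}$, a set $A \subseteq [X \times Y]^{<\omega}$ belongs to $F \times G$ when
$$\text{for $G$-most $z_1$, for $F$-most $z_0$,} \quad z_0 \times z_1 \in A.$$
This product is associative, is monotone in each argument, and preserves fineness. It is not commutative.

\begin{fact}[{\cite[\S5]{BE}}]\label{twofactors}
Suppose $F$ and $G$ are fine. Under the canonical identification of $\pow(V,F \times G)$ with $\pow(\pow(V,F),G)$, every $f : X \times Y \to V$ satisfies
$$\int f \, d(F \times G) = \iint f \, dF \, dG.$$
\end{fact}

As in \cite{BE}, the leftmost variable will always be integrated first.

\subsection{Factored spaces}

An \emph{interval} of a linear order is a nonempty convex subset. When we work \emph{in continuous time}, we use only the intervals $[a,b)$ with $a<b$ real. We write $K = I+J$ if $I,J,K$ are intervals, $K = I \cup J$, and $I$ lies entirely to the left of $J$.

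\begin{definition}
A \emph{factored space} assigns a nonempty set $X_I$ to each interval $I$, together with associative identifications $X_{I+J} = X_I \times X_J$.
\end{definition}

Thus each $x \in X_I$ has a restriction $x \restriction J \in X_J$ to any subinterval $J$. We will use three examples.
\begin{itemize}
\item Products $X_I = \prod_{t \in I} X_t$ along a linear order.
\item In continuous time, the space $\Cs_{[a,b)}$ of continuous paths $\gamma : [a,b] \to \R^d$ with $\gamma(a) = 0$, with the supremum norm. Pairs of paths are identified with their concatenations.
\item In continuous time, the Hilbert space $\Hs_I = L^2(I,\R^d)$ of velocities. We associate to $v \in \Hs_{[a,b)}$ the path $\gamma_v(s) = \int_a^s v(u) \, du$. These are the paths of finite energy.
\end{itemize}

\begin{definition}
A \emph{system of filters} assigns a filter $F_I$ over $[X_I]^{<\omega}$ to each interval. It is \emph{sub-Fubini} if we always have $F_{I+J} \subseteq F_I \times F_J$, and \emph{Fubini} if we always have $F_{I+J} = F_I \times F_J$.
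\end{definition}

Inclusion and fineness of systems are understood interval by interval. By Fact \ref{twofactors}, a fine Fubini system satisfies $\int f \, dF_{I+J} = \iint f \, dF_I \, dF_J$ for all functions $f$. The corresponding notion for scalar-valued integrals is the following.

\begin{definition}
Suppose each $\A_I$ is a vector space of scalar functions on $X_I$ containing the constants, and $\Lambda_I$ is a linear functional on $\A_I$ with $\Lambda_I 1 = 1$. The family $\Lambda$ is \emph{consistent} if for every $f \in \A_{I+J}$:
\begin{enumerate}
\item all sections $f(\cdot,y)$ are in $\A_I$;
\item the function $g(y) = \Lambda_I f(\cdot,y)$ is in $\A_J$;
\item $\Lambda_{I+J} f = \Lambda_J g$.
\end{enumerate}
\end{definition}

\section{Fubini systems of filters}
\label{systems}

\subsection{The envelope of a system}

Fix a factored space.

\begin{lemma}\label{closure}
Every sub-Fubini system $F$ is contained in a least Fubini system. The two agree on one-point intervals.
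\end{lemma}

\begin{proof}
For a finite partition $\pi$ of an interval, say $I = I_1 + \dots + I_n$, let $F_\pi = F_{I_1} \times \dots \times F_{I_n}$. Since $F$ is sub-Fubini, refining $\pi$ enlarges $F_\pi$. Any two partitions of $I$ have a common refinement, so $F'_I = \bigcup_\pi F_\pi$ is a filter containing $F_I$.

The system $F'$ is again sub-Fubini. Indeed, every $A \in F'_{I+J}$ belongs to $F_\pi$ for some $\pi$ that consists of a partition $\pi_0$ of $I$ followed by a partition $\pi_1$ of $J$. Then $A \in F_{\pi_0} \times F_{\pi_1} \subseteq F'_I \times F'_J$. By monotonicity of the product, the union of an increasing chain of sub-Fubini systems is also sub-Fubini.

We may therefore iterate $F \mapsto F'$ transfinitely, taking unions at limit stages. By Hartogs' theorem, we reach a sub-Fubini system $H$ with $H' = H$. Since $H_I \times H_J \subseteq H'_{I+J}$, this system is Fubini. By induction, any Fubini system containing $F$ contains every stage of the iteration. A one-point interval has only the trivial partition, so its filter never changes.
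\end{proof}

The systems suggested by geometry need not be sub-Fubini, so we first shrink them. Given any system $G$, let $G^\circ_I$ be the filter generated by all $H_I$, where $H$ ranges over the sub-Fubini systems contained in $G$. Each generator of $G^\circ_{I+J}$ lies in $G^\circ_I \times G^\circ_J$. Hence $G^\circ$ is the largest sub-Fubini system contained in $G$.

\begin{definition}
The \emph{envelope} $G^*$ of a system $G$ is the least Fubini system containing $G^\circ$.
\end{definition}

We will use the envelope through the following property:
\begin{equation}\label{envelope}
\text{if $H$ is sub-Fubini and $H \subseteq G$, then $H \subseteq G^*$.}
\end{equation}
For example, the smallest fine filters form a sub-Fubini system, because a product of fine filters is fine. So if $G$ is fine, then so is $G^*$.

\subsection{Preservation of standard integrals}

A \emph{weight} is a family of functions $w_I : X_I \to \C$ with $w_{I+J}(x,y) = w_I(x) w_J(y)$. We omit the subscripts. For $z \in [X_I]^{<\omega}$, put
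$$\la f \ra_z = \frac{\sum_{x \in z} f(x) w(x)}{\sum_{x \in z} w(x)},$$
with the value $0$ when the denominator vanishes. A system $G$ \emph{represents} a consistent family $\Lambda$ with weight $w$ if $\la f \ra_z$ converges to $\Lambda_I f$ along $G_I$, for all $I$ and all $f \in \A_I$. Equivalently, $\int w \, dG_I$ is invertible and
$$\st \left( \frac{\int fw \, dG_I}{\int w \, dG_I} \right) = \Lambda_I f.$$

\begin{lemma}\label{preserve}
If $G$ represents a consistent family $\Lambda$ with weight $w$, then so does $G^*$.
\end{lemma}

\begin{proof}
Let $H_I \subseteq G_I$ be the filter generated by the sets $\{ z : |\la f \ra_z - \Lambda_I f| < \e \}$, for $f \in \A_I$ and $\e>0$. By \eqref{envelope}, it suffices to show that $H$ is sub-Fubini.

Let $f \in \A_{I+J}$ and $g(y) = \Lambda_I f(\cdot,y)$. For every finite rectangle,
$$\la f \ra_{z_0 \times z_1} = \big\la\, y \mapsto \la f(\cdot,y) \ra_{z_0} \big\ra_{z_1}.$$
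When $z_1$ is fixed, the right side is a fixed finite linear combination of the numbers $\la f(\cdot,y) \ra_{z_0}$. It therefore converges to $\la g \ra_{z_1}$ along $H_I$. In turn, $\la g \ra_{z_1}$ converges to $\Lambda_J g = \Lambda_{I+J} f$ along $H_J$. Thus each generator of $H_{I+J}$ is in $H_I \times H_J$.
\end{proof}

\subsection{Transfinite products}

We now obtain iterated integrals in the generality of \cite[\S6]{BE}, with no auxiliary filter and with a Fubini theorem at every cut.

\begin{theorem}\label{transfinite}
Let $L$ be a linear order, let $F_t$ be a fine filter over $[X_t]^{<\omega}$ for each $t \in L$, and suppose $\prod_{t \in L} X_t$ is nonempty. Then there is a least fine Fubini system $F$ with $F_{\{t\}} = F_t$ for all $t$.
\end{theorem}

\begin{proof}
Assign $F_t$ to $\{t\}$, and assign the smallest fine filter to every other interval. This system is sub-Fubini, so Lemma \ref{closure} applies.
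\end{proof}

Suppose $f$ depends on finitely many coordinates. Partitioning $L$ so that these coordinates are one-point intervals, we see that $\int f \, dF_L$ is the canonical image of the finitely iterated integral. So on such functions we recover the integral of \cite{BE}.

\begin{theorem}\label{measures}
Suppose each $X_I$ carries a countably additive probability measure $\mu_I$ on a $\sigma$-algebra $\mathcal B_I$, and $(\mathcal B_{I+J},\mu_{I+J})$ is always the product of $(\mathcal B_I,\mu_I)$ and $(\mathcal B_J,\mu_J)$. Assume that for each $I$, either every point lies in a $\mu_I$-null set, or $\mu_I$ is the uniform measure on a finite set. Then there is a definable fine Fubini system $F$ such that
$$\st \int f \, dF_I = \int f \, d\mu_I$$
for every $I$ and every bounded $\mathcal B_I$-measurable $f$.
\end{theorem}

\begin{proof}
It is shown in \cite[\S2]{BE} that for a probability measure vanishing on points, there is a smallest fine filter whose standard integral agrees with the measure on bounded measurable functions. In the first case of the hypothesis, let $G_I$ be this filter for the completion of $\mu_I$. In the second, let $G_I$ be the unique fine filter. By the classical Fubini theorem, the integrals of bounded measurable functions form a consistent family. Apply Lemma \ref{preserve} with $w=1$.
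\end{proof}

This covers Wiener measure on the spaces $\Cs_I$, and fair coin tossing along any linear order.

\section{A flat integral on path space}
\label{pathsec}

We work with the spaces $\Hs_I$. We will sample paths from a very wide Gaussian distribution on a large finite-dimensional subspace, and thicken the sample so that it is nearly invariant under translations.

Let $\Phi_I$ be the filter over $[\Hs_I]^{<\omega}$ generated by the sets
$$\{ Q : h \in Q \text{ and } |Q \sd (Q+h)| < \e |Q| \}, \qquad h \in \Hs_I, \ \e>0.$$
These have the finite intersection property, since finitely many vectors generate a free Abelian group of finite rank, and we can take a large cube in this group.

Suppose $E \subseteq \Hs_I$ is a nonzero finite-dimensional subspace containing $Q$, and $R>0$. Let $g_{E,R}$ be the centered Gaussian measure on $E$ with covariance $R^2$ times the identity. Call a finite $y \subseteq E$ a \emph{sample} if $0 \in y$ and the sets $a+Q$, for $a \in y$, are pairwise disjoint. Let $Y(Q,E,R)$ be the filter over the samples generated by the sets
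$$\Big\{ y : \Big| |y|^{-1} \sum_{a \in y} \varphi(a) - \int \varphi \, dg_{E,R} \Big| < \e \Big\},$$
where $\varphi$ is bounded and continuous on $E$. To check the finite intersection property, take $n$-tuples whose empirical measures converge weakly to $g_{E,R}$. Replace the first entry by $0$, and move the others by less than $1/n$ so that no difference of two entries is in the finite set $Q-Q$. This gives samples with the same weak limit.

\begin{definition}
A set $A \subseteq [\Hs_I]^{<\omega}$ belongs to $G_I$ if for $\Phi_I$-most $Q$, for all sufficiently large finite-dimensional $E \supseteq Q$, for all sufficiently large $R$, and for $Y(Q,E,R)$-most $y$, we have $y+Q \in A$. The \emph{flat system} is $\D = G^*$.
\end{definition}

Here subspaces are ordered by inclusion, and each threshold may depend on the preceding variables.

\begin{theorem}\label{flat}
The flat system has the following properties.
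\begin{enumerate}
\item\label{pfub} It is fine, and every function $f$ on $\Hs_{I+J}$ satisfies
$$\int f \, d\D_{I+J} = \iint f \, d\D_I \, d\D_J.$$
\item\label{pinv} Let $w(v) = e^{-\lambda \|v\|^2/2}$, where $\lambda \geq 0$. For every bounded $f$ on $\Hs_I$ and every $h \in \Hs_I$,
$$\int f(v+h) w(v+h) \, d\D_I - \int f(v) w(v) \, d\D_I \ll \int w \, d\D_I.$$
\item\label{pwiener} Let $W_I$ be Wiener measure. For every bounded continuous $f$ on $\Cs_I$,
$$\st \left( \frac{\int f(\gamma_v) e^{-\|v\|^2/2} \, d\D_I}{\int e^{-\|v\|^2/2} \, d\D_I} \right) = \int f \, dW_I.$$
\item\label{pfresnel} If $f(v) = \int e^{i \la h,v \ra} \, d\nu(h)$ for a finite complex Borel measure $\nu$ on $\Hs_I$, then
$$\st \left( \frac{\int f(v) e^{i\|v\|^2/2} \, d\D_I}{\int e^{i\|v\|^2/2} \, d\D_I} \right) = \int e^{-i\|h\|^2/2} \, d\nu(h).$$
\end{enumerate}
In (\ref{pwiener}) and (\ref{pfresnel}), the denominators are invertible.
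\end{theorem}

\begin{proof}
Since $Q \subseteq y+Q$, the system $G$ is fine. Thus $\D$ is a fine Fubini system, which gives (\ref{pfub}).

To find a limit along $G_I$, it suffices to take limits successively in $y$, $R$, $E$, and $Q$. Let $N = \dim E$. For $q \in E$ and bounded continuous $\varphi$ on $E$,
\begin{equation}\label{sample}
\lim_y \frac{(2\pi R^2)^{N/2}}{|y|} \sum_{a \in y} \varphi(a+q) = \int_E \varphi(v) e^{-\|v-q\|^2/2R^2} \, dv =: \tau_q(\varphi).
\end{equation}
Each element of $y+Q$ can be written as $a+q$ in only one way. So if $f$ and $w$ are bounded and continuous, then
\begin{equation}\label{ratio}
\lim_y \, \la f \ra_{y+Q} = \frac{\sum_{q \in Q} \tau_q(fw)}{\sum_{q \in Q} \tau_q(w)},
\end{equation}
provided the last denominator is nonzero.

For (\ref{pinv}), let
$$\delta_h(z) = \frac{\sum_{v \in z \sd (z+h)} w(v)}{\sum_{v \in z} w(v)}.$$
If $z = y+Q$, then $z \sd (z+h) \subseteq y + (Q \sd (Q+h))$. When $h \in E$, \eqref{sample} gives
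$$\limsup_y \delta_h(y+Q) \leq \frac{\sum_{q \in Q \sd (Q+h)} \tau_q(w)}{\sum_{q \in Q} \tau_q(w)}.$$
If $\lambda = 0$, then $\tau_q(w)$ does not depend on $q$. If $\lambda>0$, then it converges to $\int_E w \, dv$ as $R \to \infty$. In both cases the right side converges to $|Q \sd (Q+h)|/|Q|$. Hence $\delta_h$ converges to $0$ along $G_I$.

For $h = (h_0,h_1) \in \Hs_{I+J}$, translating one side of a rectangle at a time gives
$$\delta_h(z_0 \times z_1) \leq \delta_{h_0}(z_0) + (1+\delta_{h_0}(z_0)) \, \delta_{h_1}(z_1).$$
Thus the sets $\{ z : \delta_h(z)<\e \}$ generate a sub-Fubini system contained in $G$. By \eqref{envelope}, $\delta_h$ converges to $0$ along $\D_I$. This proves (\ref{pinv}), because
$$\Big| \sum_{v \in z+h} f(v)w(v) - \sum_{v \in z} f(v)w(v) \Big| \leq \|f\|_\infty \, \delta_h(z) \sum_{v \in z} w(v).$$

For (\ref{pwiener}), take $w(v) = e^{-\|v\|^2/2}$. By \eqref{ratio} and dominated convergence, the limits in $y$ and $R$ give $\int f(\gamma_v) \, dg_{E,1}(v)$, whatever $Q$ is. Let $B$ be a Brownian motion on $I$. For an orthonormal basis $(e_k)$ of $E$, put $B_E = \sum_k (\int e_k \cdot dB) \gamma_{e_k}$. Then the integral just obtained equals $\mathbb E f(B_E)$.

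If $E \supseteq E_0$, then $B - B_E$ and $B_E - B_{E_0}$ are independent and centered. By Jensen's inequality,
$$\mathbb E \|B - B_E\|_\infty \leq \mathbb E \|B - B_{E_0}\|_\infty.$$
If $E_0$ consists of the step functions for a partition of $I$, then $B_{E_0}$ is the polygonal interpolation of $B$, and the right side tends to $0$ with the mesh. So $B_E$ converges to $B$ in probability as $E$ increases, and $\mathbb E f(B_E)$ converges to $\int f \, dW_I$.

This proves (\ref{pwiener}) for $G$. The function $v \mapsto f(\gamma_v)$ determines $f$, since paths of finite energy are dense in $\Cs_I$. The Wiener integrals form a consistent family on these functions, by independence of increments and dominated convergence. Lemma \ref{preserve} now gives (\ref{pwiener}) for $\D$.

For (\ref{pfresnel}), take $w(v) = e^{i\|v\|^2/2}$. Write $\eta = R^{-2}$, and let $h_E$ be the projection of $h$ to $E$. Evaluating a Gaussian integral gives $\tau_q(e^{i \la h,\cdot \ra} w) = (2\pi/(\eta-i))^{N/2} \kappa(h,q)$, where
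$$\kappa(h,q) = \exp \left( \frac{-\|h_E\|^2 + i\eta \, (2 \la h_E,q \ra + \|q\|^2)}{2(\eta - i)} \right).$$
The real part of the exponent is $-\eta \|h_E+q\|^2 / (2+2\eta^2)$, so $|\kappa| \leq 1$. As $R \to \infty$, $\kappa(h,q)$ converges to $e^{-i\|h_E\|^2/2}$. In particular, the denominator in \eqref{ratio} is nonzero for large $R$. By dominated convergence, the limits in $y$ and $R$ give $\int e^{-i\|h_E\|^2/2} \, d\nu(h)$. For $E \supseteq E_0$, this differs from $\int e^{-i\|h\|^2/2} \, d\nu(h)$ by at most
$$\int \min(2, \|h - h_{E_0}\|^2) \, d|\nu|(h).$$
Since $\Hs_I$ is separable, we can make this as small as we like.

This proves (\ref{pfresnel}) for $G$, and shows that its right side depends only on $f$. Call it $\Lambda_I f$. Suppose now that $f$ is the Fourier transform of a measure $\nu$ on $\Hs_I \times \Hs_J$. For $u \in \Hs_J$, the section $f(\cdot,u)$ is the Fourier transform of the first marginal of $e^{i \la h_1,u \ra} d\nu(h_0,h_1)$. Hence
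$$\Lambda_I f(\cdot,u) = \int e^{i \la h_1,u \ra} e^{-i\|h_0\|^2/2} \, d\nu(h_0,h_1).$$
This is the Fourier transform of a finite measure on $\Hs_J$, and applying $\Lambda_J$ to it gives $\Lambda_{I+J} f$. So $\Lambda$ is consistent, and Lemma \ref{preserve} completes the proof.
\end{proof}

The right side of (\ref{pfresnel}) is called the \emph{Fresnel integral} of $f$. Fix $t>0$ and $x \in \R^d$. For $v \in \Hs_{[0,t)}$, let $\gamma(s) = x - \int_s^t v(u) \, du$ be the path with velocity $v$ that ends at $x$.

\begin{fact}[{Albeverio and H\o egh-Krohn, see \cite[Chapter 3]{AHKM}}]\label{ahk}
Suppose $V : \R^d \to \R$ and $\psi_0 \in L^2(\R^d)$ are Fourier transforms of finite complex measures. Then $v \mapsto \exp(-i\int_0^t V(\gamma(s)) \, ds) \, \psi_0(\gamma(0))$ is the Fourier transform of a finite complex measure on $\Hs_{[0,t)}$. Its Fresnel integral is $\psi(t,x)$, where $\psi$ is the solution of $i \partial_t \psi = -\frac12 \Delta \psi + V\psi$ with initial value $\psi_0$.
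\end{fact}

\begin{corollary}\label{schrodinger}
Let $V$, $\psi_0$, and $\psi$ be as in Fact \ref{ahk}, and let $S(\gamma) = \int_0^t (\frac12 |\dot\gamma|^2 - V(\gamma)) \, ds$ be the classical action. Let $S_0$ be the action for $V=0$. Then
$$\psi(t,x) = \st \left( \frac{\int e^{iS(\gamma)} \psi_0(\gamma(0)) \, d\D_{[0,t)}}{\int e^{iS_0(\gamma)} \, d\D_{[0,t)}} \right).$$
\end{corollary}

In the same way, item (\ref{pwiener}) gives the Feynman--Kac integral for every continuous potential that is bounded below and every bounded continuous initial value. The same filter serves for real and imaginary time and for all of these potentials.

\section{Limitations of real-valued integrals}
\label{nogo}

A \emph{mean} is a positive linear functional $M$ with $M1 = 1$, defined on a vector space of bounded real functions that contains the constants. Means commute with uniform limits. We apply them to sequence-valued functions one coordinate at a time.

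\subsection{A backward recursion}

By a \emph{chain} we mean a sequence of intervals $K_n,J_n$, for $n \in \N$, such that $K_n = K_{n+1} + J_n$. In continuous time, we will always use
$$K_n = [0,2^{-n}), \qquad J_n = [2^{-n-1},2^{-n}).$$

Imagine a counter that passes through $\dots,J_2,J_1,J_0$. In each interval it is either increased by one or reset to zero, and it is reset when it exceeds a threshold determined by the path on that interval. If the threshold is fixed first, as in Fubini's theorem, the counter is certain to be finite afterwards. But if the threshold almost surely exceeds each given number, a finite counter is almost never reset. It then has to be infinite, since it has been running forever. We now make this contradiction precise.

Let $\Sigma$ be the set of sequences $p = (p_j)_{j \in \N}$ of nonnegative reals with sum at most $1$. Let $e(p) = 1 - \sum_j p_j$, which we think of as the mass at infinity. For a family $r = (r_j)_{j \leq \infty}$ of numbers in $[0,1]$, define $T_r : \Sigma \to \Sigma$ by
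$$(T_r p)_0 = \sum_{j<\infty} r_j p_j + r_\infty e(p), \qquad (T_r p)_{j+1} = (1-r_j) p_j.$$
Then
\begin{equation}\label{escape}
e(T_r p) = (1-r_\infty) \, e(p).
\end{equation}
We need two ways in which $T_r p$ commutes with a mean $M$. In both, the functions involved are assumed to be in the domain of $M$.
\begin{itemize}
\item[(a)] If $r$ is fixed and $r_j \to r_\infty$, then $M(x \mapsto T_r \, p(x)) = T_r(Mp)$. This holds because $(T_r p)_0 = r_\infty - \sum_j (r_\infty - r_j) p_j$, and this series converges uniformly on $\Sigma$.
\item[(b)] If $p$ is fixed, then $M(y \mapsto T_{r(y)} \, p) = T_{Mr} \, p$. This holds because $\sum_j r_j p_j$ converges uniformly in $r$.
\end{itemize}

Now fix a factored space, a chain, and a mean $\ell$ on the bounded sequences that vanishes on those with finite support. Suppose we are given functions $r_{n,j} : X_{J_n} \to [0,1]$, for $n \in \N$ and $j \leq \infty$, such that $r_{n,j} \to r_{n,\infty}$ pointwise as $j \to \infty$. Write $r_n(y) = (r_{n,j}(y))_{j \leq \infty}$. For $x \in X_{K_n}$ and $k \geq n$, let
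$$P^k_n(x) = T_{r_n(x \restriction J_n)} \, T_{r_{n+1}(x \restriction J_{n+1})} \cdots T_{r_k(x \restriction J_k)} (1,0,0,\dots).$$
Let $P_n(x) \in \Sigma$ be the result of applying $\ell$ in the variable $k$. By (a),
\begin{equation}\label{recursion}
P_n(x,y) = T_{r_n(y)} P_{n+1}(x) \qquad \text{for all } x \in X_{K_{n+1}}, \ y \in X_{J_n}.
\end{equation}

\begin{lemma}\label{counter}
Suppose $M$ is a consistent family of means whose domains contain the functions $r_{n,j}$ and the coordinates of each $P_n$. Let $\rho_{n,j} = M_{J_n} r_{n,j}$. Then the following cannot both hold:
\begin{enumerate}
\item\label{small} $\rho_{n,j} \leq 2^{-n-2}$ for all $n$ and all finite $j$;
\item\label{large} $\sum_n \rho_{n,\infty} = \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p^n = M_{K_n} P_n \in \Sigma$ and $\rho_n = (\rho_{n,j})_{j \leq \infty}$. Integrate \eqref{recursion} first in $x$, using (a), and then in $y$, using (b). By consistency,
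$$p^n = T_{\rho_n} p^{n+1}.$$
Suppose both conditions hold. By \eqref{escape}, $e(p^n) \leq \prod_{m=n}^k (1-\rho_{m,\infty})$ for all $k \geq n$. So (\ref{large}) implies that $e(p^n) = 0$ for every $n$. It then follows from (\ref{small}) that
$$p^n_0 = \sum_{j<\infty} \rho_{n,j} \, p^{n+1}_j \leq 2^{-n-2}.$$
Since $p^n_{j+1} \leq p^{n+1}_j$, we have $p^0_j \leq p^j_0$ for all $j$. Therefore
$$1 = \sum_j p^0_j \leq \sum_j 2^{-j-2} = \frac12,$$
a contradiction.
\end{proof}

\subsection{Invariant means}

Each $\Cs_I$ is an Abelian group, so under AC it carries translation-invariant means. Iterating these gives Fubini's theorem at any prescribed finite set of times. This cannot be arranged at all times, even for very regular integrands.

\begin{theorem}\label{lipschitz}
There is no consistent family of translation-invariant means on the spaces $\Cs_I$ whose domains contain the bounded Lipschitz functions.
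\end{theorem}

\begin{proof}
Suppose $M$ is such a family. For $\gamma \in \Cs_I$, let $b(\gamma)$ be the distance between the two endpoints of $\gamma$. If $\varphi$ is a Lipschitz function on $[0,\infty)$ with bounded support, then $\varphi \circ b$ has infinitely many translates with pairwise disjoint supports. Thus $M_I(\varphi \circ b) = 0$.

For a bounded sequence $s$, let $\tilde s$ be its piecewise linear interpolation on $[0,\infty)$. Then $\ell(s) = M_{K_0}(\tilde s \circ b)$ defines a mean that vanishes on sequences with finite support. For $y \in \Cs_{J_n}$, put
$$r_{n,j}(y) = \min\big(1, \max(0, j - 2^{-n} b(y))\big), \qquad r_{n,\infty}(y) = 1.$$
Then $r_{n,j} \to r_{n,\infty}$ pointwise, $\rho_{n,j} = 0$ for finite $j$, and $\rho_{n,\infty} = 1$. To contradict Lemma \ref{counter}, it remains to check that the coordinates of $P_n$ are Lipschitz.

On sequences with sum $1$, each $T_r$ acts by a stochastic matrix, so it does not increase $\ell^1$-distances. For such sequences we also have $\|T_r p - T_{r'} p\|_1 \leq 2 \sup_j |r_j - r'_j|$. If $x,x' \in \Cs_{K_n}$ and $m \geq n$, then $|b(x \restriction J_m) - b(x' \restriction J_m)| \leq 2 \|x-x'\|_\infty$. Changing one factor of $P^k_n$ at a time, we get
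$$\|P^k_n(x) - P^k_n(x')\|_1 \leq \sum_{m=n}^k 4 \cdot 2^{-m} \|x-x'\|_\infty \leq 8 \|x-x'\|_\infty.$$
This bound does not depend on $k$, so it holds for each coordinate of $P_n$.
\end{proof}

\subsection{Total means}
\label{totalsec}

A mean is \emph{total} if it is defined on all bounded real functions. Total means correspond to finitely additive probabilities on all subsets, and we write $M(A)$ for $M\chi_A$. The \emph{escaping mass} of a function $h$ with values in $\N$ is $\lim_{N \to \infty} M(\{h > N\})$. In the next two lemmas, $M$ is a consistent family of total means on a factored space.

\begin{lemma}\label{noescape}
There is no chain such that each $X_{J_n}$ carries a function with escaping mass at least $1/2$.
\end{lemma}

\begin{proof}
Suppose $h_n : X_{J_n} \to \N$ has escaping mass $c_n \geq 1/2$. Choose $N_n$ such that $M_{J_n}(\{h_n > N_n\}) \leq c_n + 2^{-n-2}$. For $j \leq \infty$, let $r_{n,j}$ be the characteristic function of $\{N_n < h_n \leq j\}$. Then $\rho_{n,j} \leq 2^{-n-2}$ for finite $j$, while $\rho_{n,\infty} \geq 1/2$. This contradicts Lemma \ref{counter}, with $\ell$ the limit along any nonprincipal ultrafilter.
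\end{proof}

On the other hand, infinitely many nontrivial factors always produce escaping mass. The proof uses the choice of representatives familiar from infinite hat puzzles \cite{HT}. Let $\e(I) = 1 - \sup_x M_I(\{x\})$.

\begin{lemma}\label{hats}
Suppose an interval $J$ contains pairwise disjoint intervals $I_0,I_1,\dots$ with $\sum_k \e(I_k) = \infty$. Then $X_J$ carries a function with escaping mass $1$.
\end{lemma}

\begin{proof}
Choose a representative from each class of $\prod_k X_{I_k}$ modulo eventual equality. For $x \in X_J$, let $h(x)$ be the least $N$ such that $\la x \restriction I_k : k \in \N \ra$ agrees with its representative at all $k \geq N$. Fix $N$ and a finite set $s$ of indices $\geq N$, and let $A = \{h \leq N\}$. It suffices to show that
\begin{equation}\label{hatbound}
M_J(A) \leq \prod_{k \in s} (1-\e(I_k)).
\end{equation}

Partition $J$ into finitely many intervals, among them the $I_k$ for $k \in s$. Regard $\chi_A$ as a function of the corresponding variables, and call those belonging to these $I_k$ \emph{marked}. Two points of $A$ that agree in the unmarked variables have the same representative, so they are equal. Thus the sum of $\chi_A$ over the marked variables is everywhere at most $1$.

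Now integrate the variables one at a time from the left. We claim that at each stage, the sum of the current function over the remaining marked variables is everywhere at most the product of $1-\e(I_k)$ over the marked variables already integrated. Integrating an unmarked variable preserves this bound, since means commute with finite sums. For a marked variable, note that a nonnegative summable function $g$ on $X_I$ is a uniform limit of its restrictions to finite sets, so
$$M_I g = \sum_x g(x) M_I(\{x\}) \leq (1-\e(I)) \sum_x g(x).$$
This proves the claim, and the last stage gives \eqref{hatbound}.
\end{proof}

\begin{theorem}\label{total}
No factored space in continuous time carries a consistent family of total means that give all points measure zero.
\end{theorem}

\begin{proof}
Each $J_n$ contains infinitely many disjoint intervals $I$, and $\e(I) = 1$ for all of them. So Lemma \ref{hats} contradicts Lemma \ref{noescape}.
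\end{proof}

\begin{corollary}\label{noultra}
Consider a factored space in continuous time with every $X_I$ infinite.
\begin{enumerate}
\item\label{nou} If each $U_I$ is a fine ultrafilter, then the standard parts of the $U_I$-integrals are not consistent on the bounded functions.
\item\label{nof} If $F$ is a fine Fubini system, then $\int \chi_A \, dF_I$ has no standard part for some $I$ and some $A \subseteq X_I$. In particular, $F$ does not consist of ultrafilters.
\end{enumerate}
\end{corollary}

\begin{proof}
The standard parts in (\ref{nou}) are total means, and they vanish on points by fineness. Suppose (\ref{nof}) fails. By uniform approximation, the integrals of all bounded functions have standard parts, and these are again total means that vanish on points. They are consistent, since an iterated limit along $F_I$ and then $F_J$, when it exists, is the limit along $F_I \times F_J$. In both cases Theorem \ref{total} applies.
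\end{proof}

Thus the Wiener measures can be extended to all sets, keeping Fubini's theorem, by filter integrals (Theorem \ref{measures}) but not by finitely additive real measures. The negative statement needs more than dependent choices. In Solovay's model \cite{solovay}, the completed Wiener measures are themselves total and consistent.

\section{Products of finitely additive probabilities}
\label{productsec}

We now determine when Theorem \ref{transfinite} has a real-valued counterpart. Let $L$ be a linear order. For each $t \in L$, let $\mu_t$ be a total mean on a nonempty countable set $X_t$. A \emph{Fubini product} of the $\mu_t$ is a consistent family of total means on the spaces $\prod_{t \in I} X_t$ with $M_{\{t\}} = \mu_t$ for all $t$. Put
$$\e_t = 1 - \max_x \mu_t(\{x\}), \qquad \theta_t = 1 - \sum_x \mu_t(\{x\}).$$
So $\e_t$ measures how far $\mu_t$ is from a point mass, and $\theta_t \leq \e_t$ measures how far it is from being countably additive. Call an interval $J$ \emph{heavy} if
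$$\sum_{t \in J} \e_t = \infty \quad \text{or} \quad \sum_{t \in J} \theta_t \geq 1.$$
A sequence of intervals is \emph{descending} if each lies entirely to the left of its predecessor.

\begin{theorem}\label{classification}
The $\mu_t$ have a Fubini product if and only if $L$ contains no infinite descending sequence of heavy intervals.
\end{theorem}

\begin{proof}
Suppose $M$ is a Fubini product and $J_0,J_1,\dots$ is such a sequence. Add to $J_n$ all points lying between $J_{n+1}$ and $J_n$. The intervals remain heavy, and together with $K_n = \bigcup_{m \geq n} J_m$ they form a chain.

If $\sum_{t \in J_n} \e_t = \infty$, then Lemma \ref{hats}, applied to one-point intervals, gives a function on $X_{J_n}$ with escaping mass $1$. Otherwise, there is a finite $s \subseteq J_n$ with $\sum_{t \in s} \theta_t \geq \log 2$. Identify each $X_t$ with a subset of $\N$, and let $h(x) = \max_{t \in s} x_t$. For every $N$,
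$$M_{J_n}(\{h \leq N\}) = \prod_{t \in s} \mu_t(\{x : x \leq N\}) \leq \prod_{t \in s} (1-\theta_t) \leq \frac12.$$
In either case $X_{J_n}$ carries a function with escaping mass at least $1/2$. This contradicts Lemma \ref{noescape}.

For the converse, call an interval $K$ \emph{good} if the $\mu_t$ for $t \in K$ have a Fubini product. Choose $o_t \in X_t$ with $\mu_t(\{o_t\}) = 1-\e_t$.

\begin{claim}\label{wosum}
If an interval is partitioned into good intervals that are well-ordered from left to right, then it is good.
\end{claim}

\begin{proof}
List the pieces in increasing order as $K_\alpha$, and let $L_\alpha = \bigcup_{\xi<\alpha} K_\xi$. We define Fubini products on the $L_\alpha$ by recursion, each extending the previous ones. At a successor step, fix a Fubini product on $K_\alpha$. For an interval $I+J$ with $I \subseteq L_\alpha$ and $J \subseteq K_\alpha$, define $M_{I+J}$ by applying first $M_I$ and then $M_J$. Iteration of means is associative, so the family remains consistent.

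At a limit ordinal $\lambda$, only the intervals $I$ that are cofinal in $L_\lambda$ remain to be treated. Fix an ultrafilter $U$ over $\lambda$ that contains all final segments, and put
$$M_I f = \lim_{\alpha \to U} M_{I \cap L_\alpha} f(\cdot,o),$$
where the coordinates outside $L_\alpha$ are set equal to $o_t$. Suppose $I+J$ is cofinal in $L_\lambda$. Then $I \subseteq L_\alpha$ for all large $\alpha$. If $f$ is bounded on $X_{I+J}$ and $g(y) = M_I f(\cdot,y)$, then for all large $\alpha$,
$$M_{(I+J) \cap L_\alpha} f(\cdot,o) = M_{J \cap L_\alpha} g(\cdot,o).$$
Taking limits gives $M_{I+J} f = M_J g$.
\end{proof}

\begin{claim}\label{light}
Suppose $\sum_{t \in K} \theta_t < \infty$, and $\sum_{t \in K,\, t \geq u} \e_t < \infty$ for every $u \in K$. Then $K$ is good.
\end{claim}

\begin{proof}
Write $\mu_t = (1-\theta_t) \alpha_t + \theta_t \beta_t$, where $\alpha_t$ is countably additive and $\beta_t$ is a mean. If $\theta_t = 1$, take $\alpha_t$ to be the point mass at $o_t$. In all cases $\alpha_t(\{o_t\}) \geq 1-\e_t$.

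We first find a Fubini product $A$ of the $\alpha_t$. For $u \in K$ and an interval $I \subseteq K$, let $A^u_I$ be the law of independent coordinates that have distribution $\alpha_t$ for $t \geq u$ and equal $o_t$ for $t<u$. Only countably many of these coordinates are not constant. By the Borel--Cantelli lemma, $A^u_I$ is carried by a countable set, so it defines a total mean. Let $U$ be an ultrafilter over $K$ that contains all nonempty initial segments, and put $A_I f = \lim_{u \to U} A^u_I f$. Then $A_{\{t\}} = \alpha_t$.

Suppose $I+J \subseteq K$. For all $u$ to the left of $J$, and so for $U$-most $u$, we have $A^u_J = A_J$ and
$$A^u_{I+J} f = \sum_y A_J(\{y\}) \, A^u_I f(\cdot,y).$$
The series converges uniformly in $u$, so we may take the limit term by term. Hence $A$ is consistent.

For a finite $s \subseteq I$, let $M^s_I$ be the mean obtained by integrating from left to right, using $\beta_t$ at each $t \in s$ and $A$ on each maximal interval of $I \setminus s$. Since $A$ is consistent, $M^s_{I+J}$ is the iteration of $M_I^{s \cap I}$ and $M_J^{s \cap J}$. Put
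$$M_I = \sum_{s} \Big( \prod_{t \in s} \theta_t \prod_{t \in I \setminus s} (1-\theta_t) \Big) M^s_I,$$
where $s$ ranges over all finite subsets of $I$, including the empty set. The coefficients sum to $1$ because $\sum_t \theta_t < \infty$. The coefficient of $s \subseteq I+J$ is the product of those of $s \cap I$ and $s \cap J$, and iteration of means commutes with countable convex combinations in each argument. Thus $M$ is consistent, and $M_{\{t\}} = \mu_t$.
\end{proof}

Assume now that there is no infinite descending sequence of heavy intervals. Say that $u \leq u'$ are equivalent if $\sum_{u \leq t \leq u'} \e_t < \infty$. The equivalence classes are intervals. They are well-ordered, since inequivalent points $t_0 > t_1 > \cdots$ would give heavy intervals $(t_{n+1},t_n]$. By Claim \ref{wosum}, it suffices to show that each class $C$ is good.

Fix $c \in C$, and let $K = \{ t \in C : t \leq c \}$. For each $u \in K$, the sums of $\e_t$ and of $\theta_t$ over $[u,c]$ are finite. If $\sum_{t \in K} \theta_t$ were infinite, then for every $u \in K$ there would be $u'<u$ in $K$ with $(u',u]$ heavy, contrary to our assumption. So $K$ is good by Claim \ref{light}.

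Finally, a well-ordered cofinal subset of $C \setminus K$ cuts that set into a well-ordered family of intervals, each bounded above in $C$. The sum of $\e_t$ over each of them is finite, so each is good by Claim \ref{light}. By Claim \ref{wosum}, $C$ is good.
\end{proof}

\begin{corollary}
\hspace{1mm}
\begin{enumerate}
\item\label{diffuse} If every $\mu_t$ vanishes on points, a Fubini product exists if and only if $L$ is well-ordered.
\item\label{coins} Fair coins have a Fubini product along $L$ if and only if $L$ contains no infinite descending sequence of infinite intervals. For example, they have one along $\Z$ but not along $\Q$.
\item\label{strategic} Let $\mu$ be a total mean on $\N$ that vanishes on points. There is no total mean $\sigma$ on $\N^\N$ that satisfies the conditioning formula of Dubins and Savage,
$$\sigma g = \int \sigma\big( (x_1,x_2,\dots) \mapsto g(x_0,x_1,x_2,\dots) \big) \, d\mu(x_0),$$
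for all bounded $g$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (\ref{diffuse}), every interval is heavy. In (\ref{coins}), the heavy intervals are the infinite ones. For (\ref{strategic}), give the index set $\N$ the reverse of its usual order. Assign the iterates of $\mu$ to the finite intervals, and a copy of $\sigma$ to each infinite interval. Repeated use of the displayed formula shows that this is a Fubini product, contrary to (\ref{diffuse}).
\end{proof}

\end{document}
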